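\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Determination of the Randall-Sundrum scale from Higgs and radion couplings with arbitrary Kaluza-Klein corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Randall-Sundrum (RS) models with bulk fermions and gauge bosons, the Higgs couplings are shifted both by Higgs-radion mixing and by the Kaluza-Klein (KK) modes.
The two effects can imitate each other, and fits to Higgs data leave the radion scale $\Lambda_\phi$ largely undetermined.
We use the isometry of the bulk to derive sum rules for the couplings of the two scalar mass eigenstates, in which the KK corrections cancel.
The sum rules give the radion scale in closed form, up to a twofold ambiguity, from the $W$ and gluon couplings of the two states. This holds for any kinetic and mass mixing.
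For curvature mixing we also obtain the parameter $\xi$, the KK scale and the KK loop contributions in closed form, and the photon couplings give the warp factor.
We find that a volume-enhanced correction to the radion-$W$-$W$ coupling used in earlier studies is absent.
We also show that a Higgs coupling deficit caused by curvature mixing requires a radion coupling that grows linearly with the radion mass. Even a null radion search can then bound $\Lambda_\phi$ from above.
\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) describes collider data well, including the measured properties of the 125~GeV Higgs boson. It does not explain why the weak scale is so far below the Planck scale, or why the fermion masses are so different from each other.
The Randall-Sundrum (RS) model~\cite{RS} addresses the first question with a warped fifth dimension. It addresses the second as well when the fermions and gauge bosons propagate in the bulk~\cite{bulk}.
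Flavor constraints push the Kaluza-Klein (KK) particles of this model to about 10~TeV or more~\cite{CFW}. The radion, which gets its mass from the stabilization of the extra dimension~\cite{GW}, can be much lighter. The scalar sector is therefore a natural place to measure the scale of the model.

The Higgs couplings receive two kinds of corrections. The Higgs boson mixes with the radion through a curvature term with coefficient $\xi$~\cite{GRW,CGK,DGGT}, and possibly through the potential~\cite{Cox}. The KK modes also contribute, both at tree level and in loops~\cite{ATZ,Carena,MNS}.
Kubota and Nojiri~\cite{KN} scanned a model containing curvature mixing and KK loops, and fitted it to the expected data of the high luminosity LHC and the International Linear Collider.
They found that the radion scale $\Lambda_\phi$ and $\xi$ are hard to determine. At two of their three model points with $\Lambda_\phi=10$~TeV, a fit with $\Lambda_\phi=50$~TeV was still acceptable. They expected a radion discovery to help, but noted that it is not guaranteed.

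The importance of the anomalous gluon and photon couplings for fixing the parameters was stressed in Refs.~\cite{DGGT,Battaglia,Gunion}, for SM fields on the brane. Ref.~\cite{Richard} extracts $\xi$ and $\Lambda_\phi$ from Higgs couplings on the assumption that the KK bosons are very heavy. Later studies of the radion reach either neglect the KK loops~\cite{Frank,Chakraborty} or include KK gauge bosons in a specific model~\cite{AMR}. We know of no earlier determination that is free of assumptions about the size of the KK corrections and the form of the mixing.

In this paper we give such a determination. It rests on the fact that one direction in the Higgs-radion field space rescales the whole KK spectrum, so that the couplings along this direction are known.
The ingredients are not new. Radion couplings were obtained by differentiating with respect to the brane position in Refs.~\cite{CHL,CMSV}, following the Higgs low energy theorem~\cite{LET}. Relations between scalar couplings and decay constants go back to early work on broken scale invariance~\cite{Carruthers}.
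Our contribution is to apply them to both mass eigenstates, to eliminate the KK sector and the mixing, and to solve for the parameters of the model.

Sec.~II sets up the model, and Sec.~III derives the couplings below the KK scale. In Sec.~IV we obtain the sum rules and the formula for the radion scale. The other parameters are determined in Sec.~V. In Sec.~VI we apply the results to the model points of Ref.~\cite{KN}, and in Sec.~VII we bound the radion coupling from below. We conclude in Sec.~VIII.

\section{Randall-Sundrum model}

We write the metric as
\begin{equation}
ds^2=\frac{1}{(kz)^2}\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),
\end{equation}
with the hidden brane at $z_0=1/k$ and the visible brane at $z_1=1/M$. The volume factor is $L=kr_c\pi=\ln(z_1/z_0)$, and $M=ke^{-L}$ is the KK scale. The radion scale is $\Lambda_\phi=\sqrt6M_{\rm pl}e^{-L}$, so that $L\simeq34$ for $\Lambda_\phi=10$~TeV.

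The Higgs doublet lives on the visible brane. We define the radion $r$ by $M\to M(1+r/\Lambda_\phi)$, and the Higgs fluctuation $h$ so that the warped-down Higgs field is $(v_0+h)(1+r/\Lambda_\phi)$. A change of $r$ at fixed $h$ then moves the brane and leaves the five dimensional value $\hat H$ of the Higgs field unchanged.
With the curvature term, the quadratic Lagrangian is~\cite{DGGT}
\begin{equation}
{\cal L}_2=\frac12(\partial h)^2+\frac12(1+6\xi\gamma^2)(\partial r)^2+6\xi\gamma\,\partial h\cdot\partial r-\frac12m_{h0}^2h^2-\frac12m_{r0}^2r^2 ,
\label{L2}
\end{equation}
where $\gamma=v_0/\Lambda_\phi$. We call its kinetic matrix $K$.
The mass eigenstates $h_m$ and $r_m$, with masses $m_h=125$~GeV and $m_r$, are defined by $(h,r)^T=U(h_m,r_m)^T$ with $U^TKU=1$.

We will not need the explicit form of $U$. We use instead the two vectors
\begin{equation}
f=(f_h,f_r)^T=U^{-1}(0,\Lambda_\phi)^T,\qquad e=(e_h,e_r)^T=U^{-1}(1,0)^T .
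\end{equation}
Let $\partial_i$, with $i=h,r$, denote derivatives with respect to the mass eigenstates. By the chain rule,
\begin{equation}
\sum_if_i\partial_i=\Lambda_\phi\frac{\partial}{\partial r},\qquad \sum_ie_i\partial_i=\frac{\partial}{\partial h}.
\label{chain}
\end{equation}
Since $K=(U^{-1})^TU^{-1}$, the length of $f$ is
\begin{equation}
\Lambda_*^2\equiv f_h^2+f_r^2=K_{rr}\Lambda_\phi^2 .
\label{norm}
\end{equation}
Eqs.~(\ref{chain}) and (\ref{norm}) hold for any positive kinetic matrix and any mass matrix.

For the Lagrangian (\ref{L2}) we have $\Lambda_*^2=\Lambda_\phi^2+6\xi v_0^2$. The condition $\det K>0$ implies $|6\xi\gamma|<1+\gamma$, so $\Lambda_*$ and $\Lambda_\phi$ differ by less than $1.3\%$ for $\Lambda_\phi\ge10$~TeV. We determine $\Lambda_*$ first and remove this small difference in Sec.~V.

\section{Higgs and radion couplings below the KK scale}

We integrate out all KK modes in a constant background of $h$ and $r$. The scalar couplings are then derivatives of the coefficients of the effective Lagrangian.
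The map $(x^\mu,z)\to\lambda(x^\mu,z)$ is an isometry. It rescales $z_0$ and $z_1$ together and does not change $\hat H$. A coefficient $Q$ of mass dimension $n$, renormalized at the scale $\mu$, therefore has the form $Q=M^nq(\hat H,L,\mu/M)$. Moving only the visible brane changes both $M$ and $L=\ln(k/M)$, so
\begin{equation}
\Lambda_\phi\frac{\partial Q}{\partial r}=nQ-\frac{\partial Q}{\partial L}-\mu\frac{\partial Q}{\partial\mu},
\label{scaling}
\end{equation}
where $M$ and $\hat H$ are fixed on the right-hand side. This involves no expansion in $v_0/M$ or in the five dimensional Yukawa couplings. The unknown function $q$ can have any dependence on $\hat H$.

\subsection{Massive gauge bosons}

We take the light fermions to be localized near the hidden brane. At zero momentum, and with the gauge coupling $g_5$ absorbed into the field, the Lagrangian of the $W$ boson is
\begin{equation}
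E=\int_{z_0}^{z_1}\frac{dz}{g_5^2kz}\,|\partial_zW|^2+\frac{v_0^2}{4}|W(z_1)|^2\equiv E_{\rm bulk}+E_{\rm brane}.
\end{equation}
We eliminate $W(z)$ at fixed $W(z_0)$, which sums the whole KK tower. The field equation says that $J=\partial_zW/(g_5^2kz)$ is constant, and the boundary condition is $J=-v_0^2W(z_1)/4$. This gives $E=v_F^2|W(z_0)|^2/4$, with
\begin{equation}
\frac1{v_F^2}=\frac1{v_0^2}+\frac{g_5^2k}{8}\,(z_1^2-z_0^2).
\label{vF}
\end{equation}
The vacuum value of $v_F$ is the Fermi scale $v=246$~GeV. From now on we drop $z_0^2/z_1^2=e^{-2L}$.

The couplings to $W_\mu^+W^{-\mu}$ in units of the SM value are $\kappa_i=\partial_iv_F$. In the notation of Ref.~\cite{KN}, $\kappa_h=1+d(W)$.
Both $v_0$ and $1/z_1$ are multiplied by $1+r/\Lambda_\phi$ in a radion background, so
\begin{equation}
\Lambda_\phi\frac{\partial v_F}{\partial r}=v,\qquad
\kappa_0\equiv\frac{\partial v_F}{\partial h}=\frac{v^3}{v_0^3}=\left(1-\frac{g_5^2kv^2}{8M^2}\right)^{3/2}.
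\label{Wcoupling}
\end{equation}
Here $\kappa_0$ is the Higgs coupling in the absence of mixing. With $g_5^2k=g^2L$ it reproduces the leading shift $-3Lm_W^2/4M^2$ found in Ref.~\cite{MNS}.
The $Z$ coupling, normalized as $v$ times the logarithmic derivative of the corresponding $v_F$, obeys the first relation of Eq.~(\ref{Wcoupling}) as well. In the custodial model $g_5^2$ is replaced by $g_{5L}^2+g_{5R}^2$.

The first relation says that the radion coupling has no KK correction at zero momentum. This differs from Eq.~(4.4) of Ref.~\cite{CHL}, used for example in Ref.~\cite{Frank}, where the coupling contains a factor $1-Lm_W^2/2M^2$. We therefore check it directly with the radion wave function~\cite{CGK,CHL},
\begin{equation}
ds^2=\frac{1}{(kz)^2}\left[e^{-2\Phi}\eta_{\mu\nu}dx^\mu dx^\nu-(1+2\Phi)^2dz^2\right],\qquad \Phi=-\frac{r}{\Lambda_\phi}\frac{z^2}{z_1^2}.
\end{equation}
This metric multiplies the integrand of $E_{\rm bulk}$ by $1-4\Phi$ and multiplies $E_{\rm brane}$ by $1-2\Phi(z_1)$. The integrand is proportional to $z$, so the average of $z^2/z_1^2$ is $1/2$, and
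\begin{equation}
\delta E=\frac{r}{\Lambda_\phi}\left(4\cdot\frac12\,E_{\rm bulk}+2E_{\rm brane}\right)=\frac{2r}{\Lambda_\phi}E .
\end{equation}
This confirms Eq.~(\ref{Wcoupling}). The factor quoted above equals $E_{\rm brane}/E=v^2/v_0^2$. It is what the brane term gives alone, and the bulk gradient term cancels the correction.

\subsection{Top quark, gluon and photon}

The top quark couplings are $\kappa_{t,i}=v\,\partial_i\ln m_t$. Eq.~(\ref{scaling}) gives $\Lambda_\phi\,\partial\ln m_t/\partial r=1-\partial\ln m_t/\partial L$. The last term is at most of order $1/L$ when both chiralities are localized toward the visible brane~\cite{CHL}. We omit it; it would change $N_g$ below by about $0.2\%$.

For $X=g,\gamma$, let $g_X(\mu)$ be the gauge coupling of the effective theory that contains all SM particles. Its dependence on the scalars gives the contact interactions
\begin{equation}
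{\cal L}=\frac{\alpha_X}{8\pi v}\,(\epsilon_{X,h}h_m+\epsilon_{X,r}r_m)\,X_{\mu\nu}X^{\mu\nu},\qquad \epsilon_{X,i}=-8\pi^2v\,\partial_i\frac1{g_X^2}.
\end{equation}
These contain the KK loops, the trace anomaly and the tree level bulk term.
The running is $\mu\,\partial g_X^{-2}/\partial\mu=b_X/8\pi^2$, with $b_g=7$ and $b_\gamma=-11/3$. Eqs.~(\ref{chain}) and (\ref{scaling}) then give
\begin{equation}
\sum_if_i\epsilon_{X,i}=vB_X,\qquad B_X=b_X+8\pi^2\frac{\partial g_X^{-2}}{\partial L}.
\label{Bdef}
\end{equation}

The matching condition at the KK scale has the form $g_X^{-2}(M)=S_XL+\tau_X(\hat H)$~\cite{CHL}. Here $\tau_X$ contains the brane kinetic terms and the KK thresholds. The KK loop corrections to the Higgs couplings are derivatives of $\tau_X$ with respect to $\hat H$, and they do not appear in $B_X=b_X+8\pi^2S_X$.\footnote{Ref.~\cite{KN} also includes a KK triangle term in the coupling of the unmixed radion. It is absent here because all KK masses scale with $M$. Keeping it would change $B_g$ by about $1\%$ or less.}
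If there are no large brane kinetic terms,
\begin{equation}
B_X=b_X+\frac{2\pi}{\alpha_X(M)L}.
\label{Bvalue}
\end{equation}
For $\alpha_s(M)=0.078$ and $L=34$ this gives $B_g=9.4$. The known anomaly dominates. A factor of two in $M$ changes $B_g$ by $1.5\%$, and each unit of $8\pi^2\tau_g$ changes it by $0.3\%$.

Adding the SM loops, the amplitudes at invariant mass squared $s$ are
\begin{align}
A_{g,i}(s)&=\kappa_{t,i}F_t(s)+\epsilon_{g,i},\\
A_{\gamma,i}(s)&=\tfrac83\kappa_{t,i}F_t(s)-\kappa_iF_W(s)+\epsilon_{\gamma,i}.
\end{align}
The loop functions are $F_t=\tau[1+(1-\tau)I(\tau)]$ with $\tau=4m_t^2/s$, and $F_W=2+3\tau+3\tau(2-\tau)I(\tau)$ with $\tau=4m_W^2/s$. Here $I(\tau)=\arcsin^2(1/\sqrt\tau)$, analytically continued to $\tau<1$.
The SM amplitude $A_X^{\rm SM}(s)$ has $\kappa_{t,i}=\kappa_i=1$ and $\epsilon_{X,i}=0$. The measured couplings are $\kappa_{X,i}=A_{X,i}(m_i^2)/A_X^{\rm SM}(m_i^2)$.

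As in Ref.~\cite{KN}, we work at leading order in SM loops and neglect relative corrections of order $m_r^2/M^2$. The latter come from higher derivative terms and from the stabilization mechanism~\cite{CMSV}. Within this approximation the KK corrections are arbitrary.

\section{Sum rules and the new physics scale}

Eqs.~(\ref{chain}), (\ref{Wcoupling}) and (\ref{Bdef}), together with the top quark relation $\sum_if_i\kappa_{t,i}=v$, give
\begin{align}
f_h\kappa_h+f_r\kappa_r&=v,\label{sum1}\\
f_hA_{X,h}(s)+f_rA_{X,r}(s)&=v\left[A_X^{\rm SM}(s)+B_X\right].\label{sum2}
\end{align}
Each coupling on the left depends on the KK sector and on the mixing. The right-hand sides depend on neither.

We set $s=m_r^2$ and define
\begin{equation}
N_X=1+\frac{B_X}{A_X^{\rm SM}(m_r^2)},\qquad R_X=\frac{A_{X,h}(m_r^2)}{\kappa_hA_X^{\rm SM}(m_r^2)} .
\end{equation}
The number $N_X$ is known from theory. The number $R_X$ is known from Higgs data, because $\epsilon_{X,h}$ does not depend on $s$. For example,
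\begin{equation}
R_g=\frac{\kappa_{g,h}F_t(m_h^2)+\kappa_{t,h}\left[F_t(m_r^2)-F_t(m_h^2)\right]}{\kappa_hF_t(m_r^2)}.
\end{equation}

We have $f_r\neq0$, since otherwise Eq.~(\ref{sum1}) would give $|\kappa_h|=v/\Lambda_*\ll1$. We can therefore introduce the real numbers $y=v/f_r$ and $\omega=f_h/f_r$. The sum rules become $\omega\kappa_h+\kappa_r=y$ and $\omega\kappa_hR_X+\kappa_{X,r}=yN_X$, or
\begin{equation}
\omega=\frac{y-\kappa_r}{\kappa_h},\qquad \kappa_{X,r}=R_X\kappa_r+(N_X-R_X)\,y .
\label{master}
\end{equation}
Thus the loop-induced radion couplings are fixed by the measured Higgs couplings and two numbers, $\kappa_r$ and $y$.

Eq.~(\ref{norm}) gives $\Lambda_*=v\sqrt{1+\omega^2}/|y|$. Solving Eq.~(\ref{master}) for $y$ in the gluon channel, we obtain our main result,
\begin{equation}
\boxed{\;\Lambda_*=v\,\frac{\sqrt{|\kappa_{g,r}-N_g\kappa_r|^2+\kappa_h^2\,|N_g-R_g|^2}}{\kappa_h\,|\kappa_{g,r}-R_g\kappa_r|}\;}
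\label{main}
\end{equation}
where we choose the sign of $h_m$ so that $\kappa_h>0$.
The right-hand side contains only masses, couplings and the constant $B_g$. It does not contain $\xi$, the Yukawa matrices or the KK contributions. We have not used the special form of Eq.~(\ref{L2}), so the result also holds with mass mixing or with corrections to the kinetic terms.

The total width of $r_m$ is not needed. The recoil cross section in $e^+e^-\to Zr_m$ gives $|\kappa_r|$, and the ratio of gluon fusion to vector boson fusion in a common final state gives $|\kappa_{g,r}/\kappa_r|$.
These rates do not give the phase of $\kappa_{g,r}$. With $p_X=R_X/(N_X-R_X)$ and $q_X=|\kappa_{X,r}|/|N_X-R_X|$, Eq.~(\ref{master}) implies
\begin{equation}
|y+p_X\kappa_r|^2=q_X^2,\qquad y=-\kappa_r\,{\rm Re}\,p_X\pm\sqrt{q_X^2-\kappa_r^2({\rm Im}\,p_X)^2}.
\label{roots}
\end{equation}
Reversing the signs of $\kappa_r$ and $y$ together only reverses the sign of $r_m$. There are therefore at most two values of $\Lambda_*$, both below and above the $t\bar t$ threshold.

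A diphoton measurement can select one of them. The difference of the quadratic equations for $X=g$ and $X=\gamma$ is linear in $y$, with coefficient $2\kappa_r{\rm Re}(p_g-p_\gamma)$. The solution is unique whenever this coefficient is nonzero. For $\kappa_r=0$ the two roots give the same $\Lambda_*$.

\section{Determination of the other parameters}

The photon channel can instead be used to measure $L$. Define
\begin{equation}
T_X=A_X^{\rm SM}(m_r^2)\,(\kappa_{X,r}-R_X\kappa_r),\qquad D_X=b_X-(R_X-1)A_X^{\rm SM}(m_r^2).
\end{equation}
Eqs.~(\ref{Bvalue}) and (\ref{master}) give $\alpha_XT_X=y\,(\alpha_XD_X+2\pi/L)$. The two channels are two linear equations for $y$ and $y/L$, with the solution
\begin{equation}
y=\frac{\alpha_sT_g-\alpha T_\gamma}{\alpha_sD_g-\alpha D_\gamma},\qquad \frac1L=\frac{\alpha}{2\pi}\left(\frac{T_\gamma}{y}-D_\gamma\right).
\end{equation}
Up to the sign choices discussed above, this gives $\Lambda_*$ and $L$ without assuming that the warp factor accounts for the Planck scale. The relation $\Lambda_\phi e^L=\sqrt6M_{\rm pl}$ then becomes a test of the model.

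To obtain $\xi$ and the KK contributions, we now specialize to the Lagrangian (\ref{L2}). We take $\rho=m_r^2/m_h^2>1$, choose the sign of $r_m$ so that $y>0$, and assume $y<2\kappa_h$. The last condition holds by a wide margin, since $y$ is of order $v/\Lambda_\phi$.
The entries $K_{hh}=1$ and $K_{hr}=6\xi\gamma$, and the absence of an $hr$ mass term, give
\begin{equation}
e\cdot e=1,\qquad e\cdot f=6\xi v_0,\qquad m_h^2e_hf_h+m_r^2e_rf_r=0 .
\end{equation}
The first and last of these imply $e=\pm(\rho,-\omega)^T/\sqrt{\rho^2+\omega^2}$.
The sign is fixed by $e\cdot\kappa=\kappa_0>0$. It is the upper one, because $\rho\kappa_h-\omega\kappa_r\ge\rho\kappa_h-y^2/4\kappa_h>0$. Using $v/v_0=\kappa_0^{1/3}$, we find
\begin{align}
\kappa_0&=\frac{\rho\kappa_h-\omega\kappa_r}{\sqrt{\rho^2+\omega^2}},&
\xi&=\frac{\kappa_0^{1/3}(\rho-1)\,\omega}{6y\sqrt{\rho^2+\omega^2}},\label{k0xi}\\
\Lambda_\phi^2&=\Lambda_*^2-\frac{6\xi v^2}{\kappa_0^{2/3}},&
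M^2&=\frac{g_5^2kv^2}{8(1-\kappa_0^{2/3})}\simeq\frac{Lm_W^2}{2(1-\kappa_0^{2/3})}.\label{LamM}
\end{align}

The KK loop contribution to the unmixed Higgs amplitude is $\delta_X=e\cdot\epsilon_X$. Eq.~(\ref{Bdef}) gives $\epsilon_{X,r}=yB_X-\omega\epsilon_{X,h}$, so
\begin{equation}
\delta_X=\frac{(\rho+\omega^2)\,\epsilon_{X,h}-\omega yB_X}{\sqrt{\rho^2+\omega^2}} .
\label{delta}
\end{equation}
The two numbers $\delta_g$ and $\delta_\gamma$ play the role of the KK quark and lepton parameters scanned in Ref.~\cite{KN}. Eqs.~(\ref{main}) and (\ref{k0xi})--(\ref{delta}) solve the inverse problem for this model without a scan. They also include the tree level KK shift $\kappa_0$, which that scan set to one.

The same formulas explain why the Higgs couplings alone are not enough. The first relation of Eq.~(\ref{k0xi}) can be written as
\begin{equation}
\kappa_h=\frac{\kappa_0\sqrt{\rho^2+\omega^2}+\omega y}{\rho+\omega^2}.
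\label{forward}
\end{equation}
The right-hand side equals $\kappa_0$ at $\omega=0$ and tends to zero at large $|\omega|$. Any measured value $\kappa_h<\kappa_0$ is thus reproduced for every $y$ by some $\omega$. Eq.~(\ref{delta}) then gives the values of $\delta_g$ and $\delta_\gamma$ that reproduce the gluon and photon couplings. Even if $m_r$ is known, these three Higgs couplings constrain $\Lambda_\phi$ only through assumptions about the KK sector.

\section{Example determination at model points}

We apply the formulas to the three points of Ref.~\cite{KN}, which have $\Lambda_\phi=10$~TeV. Following that paper we set $\kappa_0=1$ and $\kappa_{t,h}=\kappa_h$. We take its values $\kappa_{g,h}=0.940$, $0.950$ and $0.976$ as the measured gluon couplings, and we use $m_t=173$~GeV and $B_g=9.4$.

For given $\xi$, Eq.~(\ref{k0xi}) and $y=v\sqrt{1+\omega^2}/\Lambda_*$ form a quadratic equation for $\omega^2$. The smaller root is the one that connects to the unmixed case. Table~\ref{points} lists the results.
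As a check, Eq.~(\ref{forward}) gives $\kappa_h-1=-0.19\%$, $-1.9\%$ and $-3.5\%$, while Ref.~\cite{KN} lists $-0.18\%$, $-2.1\%$ and $-3.5\%$. The differences are of the size expected from rounding $\xi$ to two digits.

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|c|c|c|c||c|}
\hline
point & $m_r$ (GeV) & $\xi$ & $\omega$ & $y$ & $\kappa_r$ & $R_g$ & $N_g$ & $\kappa_{g,r}$ & $\Lambda_*$ (TeV)\\
\hline
I & 252 & 0.55 & 0.108 & 0.0247 & $-0.083$ & 0.948 & 13.14 & 0.222 & 10.0 or 21.0\\
II & 246 & 1.5 & 0.313 & 0.0257 & $-0.281$ & 0.972 & 13.24 & 0.042 & 10.0 or 13.7\\
III & 187 & 1.2 & 0.342 & 0.0259 & $-0.304$ & 1.011 & 14.08 & 0.032 & 10.0 or 12.3\\
\hline
\end{tabular}
\caption{Radion couplings at the model points of Ref.~\cite{KN}. The last column gives the two solutions of Eq.~(\ref{roots}) when only $|\kappa_r|$ and $|\kappa_{g,r}|$ are known.}
\label{points}
\end{table}

Below the $t\bar t$ threshold, and for independent errors, Eq.~(\ref{master}) gives
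\begin{equation}
(\delta y)^2=\frac{(\delta\kappa_{g,r})^2+R_g^2(\delta\kappa_r)^2+(y-\kappa_r)^2(\delta R_g)^2}{(N_g-R_g)^2}.
\end{equation}
The large denominator comes from the trace anomaly, and it makes moderate accuracy sufficient.
As an illustration we assume $\delta\kappa_{g,r}=\delta\kappa_r=0.03$ and $\delta R_g=0.01$. These errors are inputs and do not come from a detector study. We then find $\delta y/y=14\%$, $13\%$ and $13\%$ at the three points, and nearly the same relative errors on $\Lambda_*$.

Points II and III are the ones where Ref.~\cite{KN} could not reject $\Lambda_\phi=50$~TeV. That value corresponds to $y\simeq0.005$. With the errors above, it lies about four or more standard deviations from both roots.
At these points the two terms of $\kappa_{g,r}$ in Eq.~(\ref{master}) almost cancel, and the cancellation fails for larger $\Lambda_\phi$. At Point II, the 50~TeV solution with the same $m_r$ and the same Higgs couplings has $|\kappa_{g,r}|=0.22$. Its gluon fusion cross section is larger by a factor of more than twenty.

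\section{Discovery of the radion-like state}

The method requires the radion to be produced. We now show that it cannot be weakly coupled if curvature mixing is visible in the Higgs couplings. We keep the assumptions of Sec.~V that led to Eq.~(\ref{k0xi}).

Let $\Delta=\kappa_0-\kappa_h>0$ be the deficit caused by the mixing. The KK part $\kappa_0$ depends on $M$, which electroweak precision data constrain separately.
Multiplying the first relation of Eq.~(\ref{k0xi}) by $\kappa_h\sqrt{\rho^2+\omega^2}$ and using $\omega\kappa_h=y-\kappa_r$, we obtain
\begin{equation}
\kappa_r(\kappa_r-y)=\kappa_h\left(\kappa_0\sqrt{\rho^2+\omega^2}-\rho\kappa_h\right)\ge\rho\,\kappa_h\Delta .
\label{ineq}
\end{equation}
It follows that
\begin{equation}
|\kappa_r|\ge\sqrt{\frac{m_r^2}{m_h^2}\,\kappa_h\Delta+\frac{y^2}{4}}-\frac y2 .
\label{lower}
\end{equation}
For $y\ll|\kappa_r|$ and $\kappa_h\simeq1$, the two sides of Eq.~(\ref{ineq}) differ by a relative amount of about $1/2\rho$. The bound is therefore nearly saturated for a heavy radion.

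The known sum rule $\kappa_h^2+\kappa_r^2=1+\gamma^2(1-6\xi)^2/\det K$~\cite{DGGT}, which holds for $\kappa_0=1$, gives only $\kappa_r^2\ge1-\kappa_h^2\simeq2\Delta$. Eq.~(\ref{lower}) strengthens this by a factor of about $m_r^2/2m_h^2$. For $\Delta=0.5\%$, $m_r=600$~GeV and $y\le0.03$, it gives $|\kappa_r|\ge0.32$ in place of $0.10$.

Such a radion can be hidden in gluon fusion only by the cancellation in Eq.~(\ref{master}), and the cancellation needs a sufficiently large $y$. Suppose that a search at mass $m_r$ sets the limit $|\kappa_{g,r}|\le u$. Then
\begin{equation}
|\kappa_r|\le\bar\kappa(y)\equiv\frac{u+|N_g-R_g|\,y}{|R_g|},
\end{equation}
and Eq.~(\ref{ineq}) requires $\bar\kappa(\bar\kappa+y)\ge\rho\kappa_h\Delta$. The left-hand side increases with $y$. If $u^2<|R_g|^2\rho\kappa_h\Delta$, we must have $y\ge y_0$, where $y_0>0$ is the solution of the equality.
Since $|\omega|\le(y+\bar\kappa)/\kappa_h$ and $\bar\kappa/y$ decreases with $y$,
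\begin{equation}
\Lambda_*\le\frac{v}{y_0}\sqrt{1+\frac{[y_0+\bar\kappa(y_0)]^2}{\kappa_h^2}} .
\label{upper}
\end{equation}
This bound needs no radion signal and no assumption about the KK loops. It must be applied at each mass separately, because a null search does not determine $m_r$.
For the masses and Higgs couplings of Points II and III, a limit $u=0.1$ gives $y_0\simeq0.013$ and $\Lambda_*<20$~TeV in both cases.

\section{Conclusion}

We have shown that the radion scale of the RS model with bulk fields can be measured without knowing the KK corrections or the origin of the Higgs-radion mixing. The sum rules (\ref{sum1}) and (\ref{sum2}) follow from the isometry of the bulk, and they lead to the closed formula (\ref{main}). The gluon channel gives at most two solutions, and the photon channel can either select one of them or measure the warp factor.
For curvature mixing, the same data give $\xi$, the KK scale and the KK loop contributions. This removes the degeneracy found in fits to the Higgs couplings alone.

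For curvature mixing, the Higgs data also tell us how strongly the radion must couple. A deficit $\Delta$ implies $|\kappa_r|\gtrsim\sqrt\Delta\,m_r/m_h$. A sufficiently sensitive gluon fusion search then either finds the radion or bounds $\Lambda_\phi$ from above.

These results hold at leading order in SM loops and up to corrections of order $m_r^2/M^2$. The numerical value of the scale relies on $B_g$, which large brane kinetic terms for the gluon would change. A forecast for a specific collider would require higher order SM corrections and a simulation of the radion signals, which we have not attempted.

\begin{thebibliography}{99}
\bibitem{RS} L.~Randall and R.~Sundrum, hep-ph/9905221.
\bibitem{bulk} Y.~Grossman and M.~Neubert, hep-ph/9912408; T.~Gherghetta and A.~Pomarol, hep-ph/0003129.
\bibitem{CFW} C.~Cs\'aki, A.~Falkowski and A.~Weiler, arXiv:0804.1954.
\bibitem{GW} W.~D.~Goldberger and M.~B.~Wise, hep-ph/9907447.
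\bibitem{GRW} G.~F.~Giudice, R.~Rattazzi and J.~D.~Wells, hep-ph/0002178.
\bibitem{CGK} C.~Cs\'aki, M.~L.~Graesser and G.~D.~Kribs, hep-th/0008151.
\bibitem{DGGT} D.~Dominici, B.~Grzadkowski, J.~F.~Gunion and M.~Toharia, hep-ph/0206192.
\bibitem{Cox} P.~Cox, A.~D.~Medina, T.~S.~Ray and A.~Spray, arXiv:1311.3663.
\bibitem{ATZ} A.~Azatov, M.~Toharia and L.~Zhu, arXiv:1006.5939.
\bibitem{Carena} M.~Carena, S.~Casagrande, F.~Goertz, U.~Haisch and M.~Neubert, arXiv:1204.0008.
\bibitem{MNS} R.~Malm, M.~Neubert and C.~Schmell, arXiv:1408.4456.
\bibitem{KN} H.~Kubota and M.~Nojiri, arXiv:1404.3013.
\bibitem{Battaglia} M.~Battaglia, S.~De Curtis, A.~De Roeck, D.~Dominici and J.~F.~Gunion, hep-ph/0304245.
\bibitem{Gunion} J.~F.~Gunion, hep-ph/0410379.
\bibitem{Richard} F.~Richard, arXiv:1712.06410.
\bibitem{Frank} M.~Frank, K.~Huitu, U.~Maitra and M.~Patra, arXiv:1606.07689.
\bibitem{Chakraborty} A.~Chakraborty, U.~Maitra, S.~Raychaudhuri and T.~Samui, arXiv:1701.07471.
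\bibitem{AMR} A.~Angelescu, G.~Moreau and F.~Richard, arXiv:1702.03984.
\bibitem{CHL} C.~Cs\'aki, J.~Hubisz and S.~J.~Lee, arXiv:0705.3844.
\bibitem{CMSV} Z.~Chacko, R.~K.~Mishra, D.~Stolarski and C.~B.~Verhaaren, arXiv:1411.3758.
\bibitem{LET} J.~Ellis, M.~K.~Gaillard and D.~V.~Nanopoulos, Nucl.\ Phys.\ B {\bf 106}, 292 (1976); M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and V.~I.~Zakharov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 30}, 711 (1979).
\bibitem{Carruthers} P.~Carruthers, Phys.\ Rept.\ {\bf 1}, 1 (1971).
\end{thebibliography}

\end{document}
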